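# A clique and percolation strengthening of the Csikvári–Szegedy inequality

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Let $G=(V,E)$ be a finite simple graph with $n$ vertices and $e(G)$ edges. For $0\le x<1$, let $\mathcal A(G,x)$ be the set of positive definite $V\times V$ matrices with $1$ on the diagonal and $x$ on every edge. Let $A_G(x)$ be the unique determinant maximizer in this set, and put
$$\tau(G,x)=\det A_G(x),\qquad R(G,x)=\ln\tau(G,x)-e(G)\ln(1-x^2).$$

### Previous results

The main theorem of Csikvári and Szegedy [CS, Theorem 1.4] is
$$\tau(G,x)\ge(1-x^2)^{e(G)}.\tag{1}$$
Integrating their Lemmas 7.1 and 7.2 gives
$$\tau(G,x)\ge\Big(\frac{1-x}{1-a}\Big)^{n-1}\tau(G,a)\qquad(0\le a\le x).\tag{2}$$
Their improved bound for large $x$ (Theorem 1.8(b)) follows by inserting (1) into (2). This combination is the best general lower bound I know. I recall no later improvement, although I could not search the literature.

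### The main theorem

We strengthen (1) in two ways. Edges are replaced by arbitrary, possibly overlapping cliques, and a positive term accounts for the remaining cycles. Write
$$\kappa_k(x)=\tau(K_k,x)=(1-x)^{k-1}(1+(k-1)x).$$

A *clique cover* of $G$ is a finite family $\mathcal H=(S_i)_{i\in\Lambda}$ of nonempty cliques such that every edge lies in some $S_i$. Repetitions are allowed. For $\omega\subseteq\Lambda$, let $c(\omega)$ be the number of components of the graph on $V$ formed by the cliques in $\omega$. Set
$$\nu_{\mathcal H}(\omega)=\sum_{i\in\omega}(|S_i|-1)-n+c(\omega).$$
This is the cycle rank of the bipartite incidence graph between $V$ and $\omega$, so it is nonnegative. Let
$$N_{\mathcal H}(p)=\mathbb E\,\nu_{\mathcal H}(\omega_p),$$
where $\omega_p$ contains each index independently with probability $p$. For the cover by single edges we write $N_G(p)$. It is the expected cycle rank of bond percolation on $G$.

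For $k\ge2$, define
$$\xi_k=\frac{x}{1+(k-1)x},\qquad g_k(x)=-\ln(1-x)+\ln(1-\xi_k)+2\xi_k .$$

**Theorem 1.** Let $\mathcal H$ be a clique cover of $G$ with all $|S_i|\le m$, where $m\ge2$. For $0\le x<1$,
$$\ln\tau(G,x)\ge\sum_i\ln\kappa_{|S_i|}(x)+\int_0^xN_{\mathcal H}\Big(\frac{x-s}{1-s}\Big)g_m'(s)\,ds.\tag{3}$$
In particular,
$$\boxed{\ \tau(G,x)\ \ge\ \prod_i\tau(K_{|S_i|},x)\cdot\exp\Big(\int_0^x\frac{N_{\mathcal H}(p)}{1-p}\,dp\Big).\ }\tag{4}$$
For $0<x<1$, we have $\tau(G,x)=\prod_i\kappa_{|S_i|}(x)$ if and only if the incidence graph of $\mathcal H$ is a forest.

Inequality (1) is the case of the edge cover with the exponential factor discarded. Thus (4) strictly improves (1) for every graph containing a cycle and every $x\in(0,1)$. Inserting (4) into (2) also strictly improves the combined bound, whose optimal $a$ is positive. For bipartite graphs, negative $x$ is covered by $\tau(G,-x)=\tau(G,x)$.

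One consequence keeps the form of (1) but lowers the exponent. Let
$$\rho_G(p)=p\,e(G)-N_G(p)=n-\mathbb E\,c(\omega_p).$$

**Corollary 2.** For $0<x<1$,
$$\tau(G,x)\ge(1-x^2)^{(2/x)\rho_G(x/2)}.$$
The exponent is at most $\min\{e(G),2(n-1)/x\}$, and it equals $e(G)$ only for forests.

### Sharpness

For regular covers, Theorem 1 and (2) give the optimal exponential rate at every $x$.

**Theorem 3.** Let $d,m\ge2$, $x_c=1/((d-1)(m-1))$ and $a=\min(x,x_c)$. Suppose $G$ has a cover by $m$-cliques in which every vertex lies in exactly $d$ members. Then
$$\frac1n\ln\tau(G,x)\ge\frac dm\ln\kappa_m(a)+\ln\frac{1-x}{1-a}.$$
Along any sequence of such covers whose incidence graphs have girth tending to infinity, the left side converges to the right side.

The case $m=2$ solves [CS, Problem 12.1]. For bounded degrees, percolation decides exactly when (1) is asymptotically tight.

**Theorem 4.** Fix $x\in(0,1)$. Every graph with an edge satisfies
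$$R(G,x)\ge \frac{N_G(x)^2}{2e(G)}.$$
For any sequence of graphs with bounded maximum degree and $n\to\infty$,
$$R(G,x)=o(n)\iff N_G(x)=o(n).$$

Csikvári and Szegedy proposed a different strengthening of (1): that $R(G,x)$ is increasing in $x$ (Problem 12.3). They proved this for regular graphs. They also asked whether $A_G(x)$ is entrywise nonnegative (Problem 12.4), and whether $-(A_G(x)^{-1})_{uv}\le x/(1-x^2)$ on every edge (Problem 12.5). All three answers are negative.

**Theorem 5.** Let $x\in(0,1)$.

(a) There is a connected graph $G_0$ such that $A_{G_0}(x)$ has a negative entry.

(b) For every $t<x$ sufficiently close to $x$, there is a graph $G\supset G_0$ with
$$R(G,x)<R(G,t)\qquad\text{and}\qquad R(G,x)<R(G_0,x).$$

The last inequality also shows that the product bound in Theorem 1 fails if cliques are replaced by arbitrary subgraphs: cover $G$ by $G_0$ and single edges.

The use of edge contraction, determinant duality and the Ihara zeta function comes from [CS]. The new steps in Theorem 1 are a contraction inequality relative to a clique and its comparison with a differential inequality for percolation.

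## 2. Preliminaries

Write $f_G=-\ln\tau(G,x)$ and $f_k=-\ln\kappa_k(x)$. The inverse of $A_G(x)$ vanishes on non-edges [CS, Theorem 2.1, due to Dempster]. For an edge $e=uv$, put $y_e=-(A_G(x)^{-1})_{uv}$.

The Hessian of $\ln\det$ is negative definite, so $A_G(x)$ is smooth on $[0,1)$ by the implicit function theorem. Differentiation gives [CS, Lemma 7.1]
$$f_G'=2\sum_e y_e.\tag{5}$$
For $K_k$ we have $y_e=\xi_k/(1-x)$, and hence $(1-x)f_k'=\binom k2\,2\xi_k$.

We use two standard facts. First, positive definite $r\times r$ matrices satisfy
$$\ln\det B+\ln\det C\le\operatorname{Tr}(BC)-r.\tag{6}$$

Second, write $C_S$ for a principal submatrix. If $V=V_0\sqcup T_1\sqcup\dots\sqcup T_k$ and $U_j\subseteq V_0$, then every positive definite $C$ satisfies
$$\det C\le\det C_{V_0}\prod_j\frac{\det C_{U_j\cup T_j}}{\det C_{U_j}}.\tag{7}$$
This is the Hadamard–Fischer inequality, or the fact that conditioning reduces entropy. Conversely, consistent positive definite blocks on $V_0$ and the sets $U_j\cup T_j$ have a positive definite completion attaining equality, by conditionally independent coupling [CS, Lemma 5.1].

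The next lemma is a form of the classical concavity of Gaussian conditional entropy that allows variables to be identified.

**Lemma 6.** Let $A$ and $C$ be positive definite matrices indexed by $S\sqcup T$ and $S'\sqcup T$, respectively. Let $\pi:S\to S'$ be a map, extended by the identity on $T$. Put
$$\widetilde C_{ij}=C_{\pi(i)\pi(j)},\qquad P=A^{-1}-\big((A_S)^{-1}\oplus0\big).$$
Then
$$\ln\frac{\det C}{\det C_{S'}}-\ln\frac{\det A}{\det A_S}\le\operatorname{Tr}\big(P(\widetilde C-A)\big).$$

*Proof.* If $T$ is empty, both sides vanish. Otherwise put $B=A^{-1}$ and $W=\big((B_T)^{-1}B_{TS},\ I\big)$. Block inversion gives
$$P=W^{\mathsf T}B_TW,\qquad \det B_T=\det A_S/\det A.$$
Let $\Sigma=C_T-C_{TS'}(C_{S'})^{-1}C_{S'T}$, so that $\det\Sigma=\det C/\det C_{S'}$.

We have $W\widetilde CW^{\mathsf T}=(W',I)\,C\,(W',I)^{\mathsf T}$ for some matrix $W'$. Completing the square shows that this is $\succeq\Sigma$. By (6),
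$$\ln\det B_T+\ln\det\Sigma\le\operatorname{Tr}(B_T\Sigma)-|T|\le\operatorname{Tr}(P\widetilde C)-|T|.$$
Finally, $\operatorname{Tr}(PA)=|T|$. ∎

Let $G/e$ denote the simple graph obtained by contracting $e$.

**Lemma 7.** If the edge $e=uv$ lies in a clique $S$ of size $k$, then
$$2(1-x)y_e\le f_{G/e}-f_G+g_k.$$

*Proof.* Apply Lemma 6 with $A=A_G(x)$, $C=A_{G/e}(x)$ and $\pi$ the contraction map. The image $S'$ of $S$ is a clique of size $k-1$.

Since $S$ is a clique, $P$ is supported on the diagonal and the edges of $G$. On this support, $\widetilde C-A$ vanishes except at $uv$ and $vu$, where it equals $1-x$. Also $P_{uv}=-y_e+\xi_k/(1-x)$. Therefore
$$(f_{k-1}-f_{G/e})-(f_k-f_G)\le-2(1-x)y_e+2\xi_k.$$
The formula for $\kappa_k$ gives
$$g_k=f_k-f_{k-1}+2\xi_k,\tag{8}$$
which finishes the proof. ∎

## 3. Proof of Theorem 1 and Corollary 2

The function $\ln(1-\xi)+2\xi$ increases on $[0,1/2]$. The quantity $\xi_k\in[0,1/2)$ increases with $x$ and decreases with $k$. Hence
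$$g_k(0)=0,\qquad g_k\ge g_m\quad(2\le k\le m),\qquad g_m'(x)\ge\frac1{1-x}.\tag{9}$$

For an edge $e=uv$, let $\Lambda_e=\{i:e\subseteq S_i\}$ and $\mu_e=|\Lambda_e|\ge1$. Identifying $u$ and $v$ in every $S_i$ gives a clique cover $\mathcal H/e$ of $G/e$ with the same index set. Exactly the members indexed by $\Lambda_e$ shrink, each by one vertex. Define
$$Q_{\mathcal H}=\sum_i f_{|S_i|}-f_G,\qquad \Phi_{\mathcal H}(x)=\int_0^xN_{\mathcal H}\Big(\frac{x-s}{1-s}\Big)g_m'(s)\,ds.$$
We must show that $Q_{\mathcal H}\ge\Phi_{\mathcal H}$.

**Step 1: the determinant side.** By (5),
$$(1-x)Q_{\mathcal H}'=\sum_e\Big[\sum_{i\in\Lambda_e}2\xi_{|S_i|}-2(1-x)y_e\Big].$$
By the definition of $Q$,
$$f_G-f_{G/e}=Q_{\mathcal H/e}-Q_{\mathcal H}+\sum_{i\in\Lambda_e}(f_{|S_i|}-f_{|S_i|-1}).$$
Choose $i_0\in\Lambda_e$ and apply Lemma 7 to $S_{i_0}$. By (8), the bracket belonging to $e$ is at least
$$Q_{\mathcal H/e}-Q_{\mathcal H}+\sum_{i\in\Lambda_e\setminus\{i_0\}}g_{|S_i|}.$$
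Using (9), we obtain
$$(1-x)Q_{\mathcal H}'\ge\sum_e\big[Q_{\mathcal H/e}-Q_{\mathcal H}+(\mu_e-1)g_m\big].\tag{10}$$

**Step 2: the percolation side.** Fix $\omega\subseteq\Lambda$. Let $\chi_e=1$ if the ends of $e$ lie in the same component of $\omega$, and $\chi_e=0$ otherwise. Contracting $e$ lowers $n$ by $1$ and $c(\omega)$ by $1-\chi_e$. Thus
$$\nu_{\mathcal H/e}(\omega)-\nu_{\mathcal H}(\omega)+\mu_e-1=|\Lambda_e\setminus\omega|-(1-\chi_e)\ge\chi_e\,|\Lambda_e\setminus\omega|.\tag{11}$$
For the inequality, note that $\chi_e=0$ forces $|\Lambda_e\setminus\omega|=\mu_e\ge1$.

Suppose $i\notin\omega$, and the components of $\omega$ divide $S_i$ into nonempty parts of sizes $s_1,s_2,\dots$. Then
$$\nu_{\mathcal H}(\omega\cup\{i\})-\nu_{\mathcal H}(\omega)=\sum_j(s_j-1)\le\sum_j\binom{s_j}2=\sum_{e\subseteq S_i}\chi_e.\tag{12}$$
Differentiating the product measure (the Margulis–Russo formula) gives
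$$(1-p)N_{\mathcal H}'(p)=\mathbb E\sum_{i\notin\omega_p}\big[\nu_{\mathcal H}(\omega_p\cup\{i\})-\nu_{\mathcal H}(\omega_p)\big].$$
By (12) and then (11),
$$(1-p)N_{\mathcal H}'(p)\le\sum_e\big[N_{\mathcal H/e}(p)-N_{\mathcal H}(p)+\mu_e-1\big].$$
For $p=(x-s)/(1-s)$ we have $(1-x)\,\partial p/\partial x=1-p$. Since $N_{\mathcal H}(0)=0$, $g_m(0)=0$ and $g_m'\ge0$, differentiation under the integral sign yields
$$(1-x)\Phi_{\mathcal H}'\le\sum_e\big[\Phi_{\mathcal H/e}-\Phi_{\mathcal H}+(\mu_e-1)g_m\big].\tag{13}$$

**Step 3: comparison.** Put $D_{\mathcal H}=Q_{\mathcal H}-\Phi_{\mathcal H}$. We prove $D_{\mathcal H}\ge0$ by induction on $n$, keeping $m$ fixed. If $G$ has no edges, then $D_{\mathcal H}=0$. Otherwise (10), (13) and the induction hypothesis give
$$(1-x)D_{\mathcal H}'+e(G)D_{\mathcal H}\ge\sum_eD_{\mathcal H/e}\ge0.$$
So $(1-x)^{-e(G)}D_{\mathcal H}(x)$ is nondecreasing. It vanishes at $0$, which proves (3).

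Inequality (4) follows from (9) and the substitution $p=(x-s)/(1-s)$, for which $ds/(1-s)=-dp/(1-p)$.

If the incidence graph has a cycle, then $N_{\mathcal H}(p)>0$ for $p>0$, so the product bound is strict. If it is a forest, the cliques can be ordered so that each meets the union of its predecessors in at most one vertex. Repeated use of (7) and its equality case gives $\tau=\prod_i\kappa_{|S_i|}$. ∎

**Proof of Corollary 2.** Put $L=-\ln(1-x^2)$, so that $g_2=L+2x/(1+x)$. With $p(s)=(x-s)/(1-s)$, we have
$$\int_0^xp(s)g_2'(s)\,ds=L,$$
because both sides solve $(1-x)u'=g_2-u$ with $u(0)=0$. For the edge cover, (3) therefore reads
$$f_G\le\int_0^x\rho_G(p(s))\,g_2'(s)\,ds.$$
The function $\rho_G$ is concave, since
$$\rho_G'(p)=\sum_{uv\in E}\mathbb P_p(u\text{ and }v\text{ are not connected in }G-uv)$$
is nonincreasing. Jensen's inequality gives $f_G\le L\,\rho_G(p^*)/p^*$, where $p^*=L/g_2(x)$.

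The inequality $p^*\ge x/2$ is equivalent to $(2-x)(1+x)L\ge2x^2$, which holds because $L\ge x^2$. As $\rho_G(p)/p$ is nonincreasing, the bound follows. The claims about the exponent follow from the two formulas for $\rho_G$. ∎

## 4. Proof of Theorem 3

The cover has $nd/m$ members, so the lower bound follows from (4) and (2).

Now let the girth tend to infinity, and assume $x>0$. For $0\le t<x_c$, put $K=A_{K_m}(t)$ and
$$Z(t)=(1-d)I+\sum_i (K^{-1})^{[S_i]},$$
where the superscript means that the block is placed on $S_i$ and padded with zeros. The cliques are eventually edge-disjoint. Writing $\mathcal L$ for the Laplacian of $G$, we then have
$$Z=\sigma I+\frac{1-\sigma}{d(m-1)(1-t)}\,\mathcal L,\qquad \sigma=\frac{1-t/x_c}{1+(m-1)t}>0.\tag{14}$$
In particular, $Z\succeq\sigma I$.

Let $r\to\infty$ slowly enough that the incidence girth exceeds $4r+10$. Define $T_{uv}=t^{\operatorname{dist}(u,v)}$ for distances at most $r$, and $T_{uv}=0$ otherwise.

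Consider column $v$ of $T$. A member $S_i$ contained in the $r$-ball about $v$ has a unique vertex $w$ closest to $v$. On $S_i$, the column equals $T_{wv}$ times column $w$ of $K$. A vertex $u\neq v$ at distance less than $r$ is the closest vertex in $d-1$ members, and $v$ is the closest vertex in $d$ members. Hence $(ZT)_{uv}=\delta_{uv}$ whenever $\operatorname{dist}(u,v)<r$.

It follows that $ZT-I$ is supported on pairs at distance $r$ or $r+1$, where its entries are $O(t^r)$. Its absolute row and column sums are $O((t/x_c)^r)$. Thus $\|Z^{-1}-T\|\to0$, uniformly on compact subintervals of $[0,x_c)$. In particular, $(Z^{-1})_{S_i}=K+o(1)$, and
$$\frac{d}{dt}\ln\det Z=\sum_i\operatorname{Tr}\big((Z^{-1})_{S_i}(K^{-1})'\big)=\frac{nd}m\big(f_m'(t)+o(1)\big).$$
Since $Z(0)=I$, we get $\frac1n\ln\det Z(t)\to\frac dmf_m(t)$.

Take $t<a$ and $B=\frac{1-t}{1-x}Z(t)$. We have $\operatorname{Tr}(\mathcal LA_G(x))=nd(m-1)(1-x)$, so (14) gives
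$$\operatorname{Tr}(BA_G(x))=n+n\sigma\frac{x-t}{1-x}.$$
By (6),
$$\limsup\frac1n\ln\tau(G,x)\le\frac dm\ln\kappa_m(t)+\ln\frac{1-x}{1-t}+\sigma\frac{x-t}{1-x}.$$
Let $t\uparrow a$. Either $\sigma$ or $x-t$ tends to zero, which completes the proof. ∎

## 5. Proof of Theorem 4

We have $N_G(0)=0$ and $0\le N_G'\le e(G)$. So (4) gives
$$R(G,x)\ge\int_0^xN_G(p)\,dp\ge\frac{N_G(x)^2}{2e(G)}.$$
This proves the first claim and the forward implication.

Conversely, suppose that all degrees are at most $\Delta$, where $\Delta\ge2$, and that $N_G(x)=o(n)$. Fix $0<a<b<p<x$ and positive integers $r,\ell$. We will delete a few edges so that non-backtracking walks grow at rate at most $1/b$. The link between percolation recursions and such walks is familiar from work of Lyons on trees and of Karrer, Newman and Zdeborová.

**Large clusters are rare.** Sample $\omega_x$, choose a maximal spanning forest $F$ of it, and root each tree. Obtain $\omega_p$ by keeping each edge of $\omega_x$ independently with probability $p/x$. Call the components of $F\cap\omega_p$ *pieces*. If the $\omega_p$-cluster $\mathcal C(v)$ has more than $r$ vertices, one of the following holds.

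- The vertex $v$ is at least $\ell$ levels below the top of its piece. This has probability at most $(p/x)^\ell$.
- Its piece has more than $r$ vertices, and $v$ is fewer than $\ell$ levels below the top. There are at most $\Delta^\ell n/r$ such vertices.
- Its piece has at most $r$ vertices and meets an edge of $\omega_x\setminus F$. There are at most $2r\,\nu(\omega_x)$ such vertices.

With $\varepsilon=(p/x)^\ell+\Delta^\ell/r$, we obtain
$$\sum_v\mathbb P_p(|\mathcal C(v)|>r)\le\varepsilon n+o(n).\tag{15}$$

**Short cycles are rare.** Call an edge *good* if the vertices within distance $r$ of its ends induce a tree. Edge-disjoint cycles are independent in the cycle space. So a maximal family of edge-disjoint cycles of length at most $2r+2$ has at most $x^{-2r-2}N_G(x)=o(n)$ members. Every edge that is not good lies within distance $O(r)$ of this family. Hence all but $o(n)$ edges are good.

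**Deleting edges.** On the directed edges of $G$, define $q_0=1$ and
$$1-q_{j+1}(u,v)=\prod_{w\sim v,\ w\ne u}\big(1-p\,q_j(v,w)\big).$$
By induction, $q_{j+1}\le q_j$. For a good edge, $q_r(u,v)$ is the probability that $v$ starts an open path of length $r$ avoiding $u$. It is therefore at most $\mathbb P_p(|\mathcal C(v)|>r)$.

Let $\eta=1-b/p$. Let $H$ be the spanning subgraph consisting of the good edges with $q_r\le\eta$ in both directions. It has no cycle of length at most $r$, and (15) gives
$$e(G)-e(H)\le\Delta\varepsilon n/\eta+o(n).\tag{16}$$

Let $M$ be the non-backtracking matrix of $H$. Its entry at $((u,v),(v,w))$ is $1$ when $w\ne u$, and all other entries are $0$. On the directed edges of $H$,
$$p\,Mq_r\le-\ln(1-q_{r+1})\le-\ln(1-q_r)\le\frac{q_r}{1-\eta}.$$
Thus $Mq_r\le q_r/b$. The recursion shows that $q_r>0$ on every directed edge where some $M^k$, $k\ge1$, has a nonzero diagonal entry. So all diagonal entries of $M^k$ are at most $b^{-k}$, and
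$$\operatorname{Tr}M^k\le\Delta n\,b^{-k},\qquad \operatorname{Tr}M^k=0\quad(1\le k\le r).\tag{17}$$

**Bounding the determinant.** Let $\mathrm{Adj}$ and $\mathrm{Deg}$ be the adjacency and degree matrices of $H$, and put
$$Y(t)=\frac{I-t\,\mathrm{Adj}+t^2(\mathrm{Deg}-I)}{1-t^2}.$$
The Ihara–Bass formula [B] states that $\det(I-tM)=(1-t^2)^{e(H)}\det Y(t)$. By (17),
$$\det(I-tM)=\exp\Big(-\sum_{k>r}\frac{t^k}{k}\operatorname{Tr}M^k\Big)\ne0\qquad(|t|<b).$$
Since $Y(0)=I$, continuity shows that $Y(a)$ is positive definite. A direct computation gives $\operatorname{Tr}(Y(a)A_G(a))=n$. Hence (6) yields
$$\ln\tau(G,a)\le e(H)\ln(1-a^2)+\Delta n\sum_{k>r}(a/b)^k.$$
Use (16), and let $n$, then $r$, then $\ell$ tend to infinity. This gives $R(G,a)=o(n)$ for every $a<x$.

Finally, $\tau(G,\cdot)$ is nonincreasing [CS, Lemma 2.3], so
$$0\le R(G,x)\le R(G,a)+\frac{\Delta n}2\ln\frac{1-a^2}{1-x^2}.$$
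Letting $a\uparrow x$ proves $R(G,x)=o(n)$. ∎

## 6. Proof of Theorem 5

**(a)** Let $\theta=\arccos x\in(0,\pi/2)$, and choose a positive integer $h$ with $\cos(h\theta/2)<0$. Start with vertices $0,\dots,h$, called hubs. For each $1\le i\le h-1$, add

- the edge $\{i-1,i+1\}$;
- $k$ new vertices adjacent exactly to $i-1$ and $i$;
- $k$ new vertices adjacent exactly to $i$ and $i+1$.

The resulting graph is connected.

View a feasible hub matrix $C$ as the Gram matrix of unit vectors $w_0,\dots,w_h$, and let $\phi_i$ be the angle between $w_{i-1}$ and $w_i$. A new vertex attached to hubs at angle $\phi$ contributes the factor $1-2x^2/(1+\cos\phi)$ to (7). Its logarithm is
$$\psi(\phi)=\ln\big(1-x^2\sec^2(\phi/2)\big).$$
This function is strictly decreasing and strictly concave on $[0,2\theta)$. Set $\psi=-\infty$ on $[2\theta,\pi]$. By (7) and its equality case, the hub block $C_k$ of the optimal matrix maximizes
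$$\ln\det C+k\Psi(C),\qquad \Psi(C)=\sum_{i=1}^{h-1}\big[\psi(\phi_i)+\psi(\phi_{i+1})\big].$$

Consider $\Psi$ on the compact set of feasible positive semidefinite hub matrices. The spherical triangle inequality gives $\phi_i+\phi_{i+1}\ge\theta$. So each bracket is at most $2\psi(\theta/2)$, with equality only when both angles are $\theta/2$. The planar configuration $C^*_{ij}=\cos((i-j)\theta/2)$ attains equality in every bracket.

At any maximizer of $\Psi$, we therefore have $w_{i-1}+w_{i+1}=2\cos(\theta/2)w_i$, as one checks by expanding the squared norm of the difference. This recurrence forces $C_{0h}=\cos(h\theta/2)$.

Compare $C_k$ with $(1-\epsilon)C^*+\epsilon A_{K_{h+1}}(x)$, using $\ln\det C_k\le0$. Letting $k\to\infty$ and then $\epsilon\to0$ gives $\liminf\Psi(C_k)\ge\Psi(C^*)$. By upper semicontinuity, every limit point of $(C_k)$ maximizes $\Psi$. Hence $(C_k)_{0h}\to\cos(h\theta/2)<0$, which proves (a).

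**(b)** We first estimate the effect of attaching a long path. Fix $t\in(0,1)$. On the path $0,\dots,\ell$, with $\ell\ge2$, put $A_{ij}=t^{|i-j|}$, $S=\{0,\ell\}$ and $w=t^\ell$. Then $\det A=(1-t^2)^\ell$, and $A^{-1}$ is tridiagonal with norm bounded independently of $\ell$. For a positive definite $C$, define
$$\gamma(C)=\ln\frac{\det C}{\det C_S}-\ell\ln(1-t^2).$$

If $C$ is feasible for the path at $t$ and $C_{0\ell}=z$, then Lemma 6 with $\pi$ the identity gives
$$\gamma(C)\le-\ln(1-w^2)+\frac{2w(z-w)}{1-w^2}=2wz+O(w^2),\tag{18}$$
uniformly in $z$.

Conversely, for fixed $z\in(-1,1)$ and large $\ell$, there is a feasible $C$ with $C_{0\ell}=z$ and
$$\gamma(C)\ge-O(\ell w).\tag{19}$$
To construct it, take the Gaussian law with covariance $A$. Change the endpoint correlation to $z$, keeping the conditional law of the interior given the endpoints. The new covariance is
$$C^0=A+(z-w)(\alpha\beta^{\mathsf T}+\beta\alpha^{\mathsf T}),\qquad \alpha_i=\beta_{\ell-i}=\frac{t^i-t^{2\ell-i}}{1-t^{2\ell}}\in[0,t^i].$$
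It satisfies $\gamma(C^0)=-\ln(1-w^2)\ge0$. Its inverse differs from $A^{-1}$ by a bounded block on $S$, so $\|(C^0)^{-1}\|=O(1)$. Reset the entries with $|i-j|\le1$ to those of $A$. This perturbation has norm $O(w)$, so it preserves positive definiteness and changes $\ln\det$ by $O(\ell w)$. This proves (19).

Now take $G_0$ from (a), with $A_{G_0}(x)_{uv}<0$. As $\lambda\downarrow0$, the maximizer of $\ln\det C+2\lambda C_{uv}$ over $\mathcal A(G_0,x)$ converges to $A_{G_0}(x)$, by compactness and uniqueness. Its $uv$ entry is therefore eventually negative, and we can fix $\lambda,\delta>0$ with
$$\max_{C\in\mathcal A(G_0,x)}\big(\ln\det C+2\lambda C_{uv}\big)=\ln\tau(G_0,x)-\delta.$$

Form $G_\ell$ from $G_0$ by adding $\lfloor\lambda x^{-\ell}\rfloor$ internally disjoint paths of length $\ell$ between $u$ and $v$. Applying (7) and (18) at $x$ gives
$$\limsup_{\ell\to\infty}R(G_\ell,x)\le R(G_0,x)-\delta.$$
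For fixed $0<t<x$, glue the path matrices from (19) to $A_{G_0}(t)$. This gives
$$R(G_\ell,t)\ge R(G_0,t)-O\big(\ell(t/x)^\ell\big)=R(G_0,t)-o(1).$$
If $t$ is close enough to $x$, then $R(G_0,t)>R(G_0,x)-\delta$. Both inequalities in (b) follow for large $\ell$. ∎

Finally, (5) gives
$$\frac{\partial}{\partial s}R(G,s)=2\sum_e\Big(\frac{s}{1-s^2}-y_e(s)\Big).$$
For the graph in (b), this derivative is negative at some $s\in(t,x)$. Some edge then has $y_e(s)>s/(1-s^2)$, which gives the negative answer to Problem 12.5.

## References

[B] H. Bass, *The Ihara–Selberg zeta function of a tree lattice*, Internat. J. Math. 3 (1992), 717–797.

[CS] P. Csikvári and B. Szegedy, *On Sidorenko's conjecture for determinants and Gaussian Markov random fields*, arXiv (2018); Random Structures & Algorithms (2023). Numbering follows the supplied version.
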